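\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Flag}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}

\title{Toric degenerations of Hessenberg varieties\\ from path matching fields}
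\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To each Hessenberg function we attach a matching field in which the entries of a column are reached along paths. Its monomials interpolate between semi-standard Young tableaux and their contents. For the underlying weight order, we prove that the section ring of the regular semisimple Hessenberg variety has a finite SAGBI basis and a normal initial algebra. It follows that every connected regular semisimple Hessenberg variety of type $A$ degenerates to a normal toric variety.
\end{abstract}

\section{Introduction}

A toric degeneration lets us study a projective variety through a convex polytope. The variety is placed in a flat family with a toric special fibre, so that its degree becomes a volume and its Hilbert function counts lattice points \cite{And}. For the flag variety the basic example is the Gelfand-Cetlin degeneration \cite{GL,KM}, and many others have been found since, see e.g.\ \cite{Cal,CM,GHKK}.

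\smallskip

The regular semisimple Hessenberg varieties $\Hess(S,h)$ of \cite{DPS} are smooth subvarieties of the flag variety. They depend on a function $h$ and on a matrix $S$ with distinct eigenvalues. The connected ones range from the permutohedral variety, which is toric, to the flag variety itself, and one may ask whether all of them have toric degenerations. Abe, DeDieu, Galetto and Harada \cite{ADGH} began the study of Newton-Okounkov bodies of Hessenberg varieties and computed them for the Peterson surface. Harada, Horiguchi, Masuda and Park \cite{HHMP} expressed the volume of $\Hess(S,h)$ through volumes of faces of the Gelfand-Cetlin polytope. Knutson, Sanchez and Sherman-Bennett \cite{KSS} degenerated $\Hess(S,h)$ to a union of Richardson varieties. To our knowledge, a degeneration to a single toric variety was not known for general $h$.

\smallskip

We answer the question positively. For every connected $\Hess(S,h)$ and every Pl\"ucker embedding, we construct a flat family that has $\Hess(S,h)$ as a fibre and a normal toric variety as its fibre over zero (Corollary~\ref{cor:degeneration}). All nonzero fibres are regular semisimple Hessenberg varieties for the same $h$. The eigenvalues of $S$ move in the family, so we do not claim that these fibres are isomorphic. As a by-product, $\Hess(S,h)$ is log Fano for every such $h$ and general $S$ (Corollary~\ref{cor:fano}), although it is weak Fano only for the special functions classified in \cite{AFZ}.

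\smallskip

Our tableaux are modelled on those of Clarke and Mohammadi \cite{CM}, whose method builds on the matching fields of \cite{SZ}. They perturb the weights of the Gelfand-Cetlin degeneration, read the initial terms of the minors as a new family of tableaux, and obtain a toric degeneration from a SAGBI basis. We let the eigenvalues of $S$ supply the weights, by placing them in a valued field as Sturmfels and Xu \cite{SX} do for Cox-Nagata rings. Each Pl\"ucker form then has a monomial initial term, which records a system of paths whose steps are limited by $h$. In \cite{CM} the SAGBI property is reduced to a count of two-column tableaux. For Hessenberg varieties that count can fail (Example~\ref{ex:extra}), and further generators are needed. We use a different finite test. The weight order selects the product of all the variables from a product of minors, and we show that this one initial term lies in the interior of the cone of all initial terms.

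\smallskip

Two known ideas turn this test into finite generation. One is Knutson's observation \cite{Knu} that the trace of Frobenius respects initial terms, which he also applies to products of minors. The other is Thurston's lemma \cite{Thu} that a norm with integer values on a lattice is polyhedral. Frobenius splittings of $\Hess(S,h)$ appear in \cite{BHL}, and our test is similar in spirit to the conditions on global functions in \cite{GHKK}. We do not use the results of these last two papers.

\smallskip

In \S\ref{sec:prelim} we fix coordinates on Hessenberg varieties and define the weight order and its matching field. In \S\ref{sec:monoids} we study the monoid of initial terms and find its interior point. In \S\ref{sec:algebras} we deduce that the section ring has a finite SAGBI basis, and we construct the degenerations.

\section{Preliminaries}\label{sec:prelim}

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. The field $\kk$ is either $\CC$ or finite. We put $K=\kk(\tau)$, with the $\tau$-adic absolute value normalized so that $|\tau|<1$. Fix $c_1,\dots,c_n\in\kk^*$ and set
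\[
s_i=c_i\tau^{-i},\qquad S=\operatorname{diag}(s_1,\dots,s_n),\qquad\text{so that}\quad |s_1|<\dots<|s_n|.
\]
We write $\varepsilon_1,\dots,\varepsilon_n$ for the standard basis of $\ZZ^n$, and put $\omega_i=\varepsilon_1+\dots+\varepsilon_i$ and $\rho=\omega_1+\dots+\omega_{n-1}$. For subsets $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$ of $[n]$, the notation $J\le I$ means $j_r\le i_r$ for all $r$. The minor of a matrix $M$ with rows $I$ and columns $J$ is $\Delta_{I,J}(M)$.

\medskip
\noindent{\bf 2.1. Hessenberg varieties.}
Let $h\colon[n]\to[n]$ be weakly increasing with $h(i)>i$ for all $i<n$, and put $h(0)=0$. The Hessenberg variety is
\[
Y=\Hess(S,h)=\{V_\bullet\in\Flag_n:\ SV_i\subset V_{h(i)}\text{ for all }i\}.
\]
Allowing $h(i)=i$ for some $i<n$ would only give disjoint unions of products of such varieties. We also write $V_i$ for the tautological bundles on $Y$. For $\lambda\in\ZZ^n$ let
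\[
L_\lambda=\bigotimes_{i=1}^n(V_i/V_{i-1})^{-\lambda_i},\qquad R_\lambda=H^0(Y,L_\lambda),\qquad R=\bigoplus_{\lambda\in\ZZ^n}R_\lambda .
\]
We call $R$ the \emph{section ring}. The bundle $L_\lambda$ is ample if $\lambda_1>\dots>\lambda_n$, and the Pl\"ucker form $P_I$ lies in $R_{\omega_{|I|}}$. Finally, set
\[
E=\{(j,i):\ i<j\le h(i)\},\qquad \kappa=\sum_{(j,i)\in E}(\varepsilon_i-\varepsilon_j).
\]

A flag in the open cell of $\Flag_n$ is spanned by the columns of a unique lower unitriangular matrix $u$. In the basis given by these columns, $S$ has the matrix $u^{-1}Su=Sx$, where $x$ is again lower unitriangular. Comparing entries in $Su=uSx$ gives
\begin{equation}\label{eq:u}
(s_j-s_i)\,u_{ji}=\sum_{l=i+1}^{j}s_l\,u_{jl}\,x_{li}\qquad(i<j).
\end{equation}
By induction on $j-i$, the map $u\mapsto x$ is an isomorphism. The equations of $Y$ on the cell are $x_{ji}=0$ for $j>h(i)$. So $Y$ meets the cell in an affine space with coordinate ring
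\[
K[x]=K[x_{ji}:(j,i)\in E].
\]
From now on $x$ is the matrix with these variables in the positions $E$, ones on the diagonal, and zeros elsewhere.

\begin{lemma}\label{lem:smooth}
The variety $Y$ is smooth and geometrically irreducible, and its canonical bundle is $L_{-\kappa}$.
\end{lemma}

\begin{proof}
The translates of the cell by permutation matrices cover $\Flag_n$, and the computation above applies to each of them. It only requires the $s_i$ and their differences to be invertible. Hence the Hessenberg varieties form a smooth projective family over the connected scheme $\Spec\ZZ[s_i^{\pm1},(s_i-s_j)^{-1}]$, where the $s_i$ are now indeterminates. The complex fibres are connected \cite{DPS}, so all geometric fibres are connected. The tangent bundle of $\Flag_n$ has a filtration with quotients $L_{\varepsilon_i-\varepsilon_j}$ for $i<j$, and the normal bundle of $Y$ has one with quotients $L_{\varepsilon_i-\varepsilon_j}$ for $j>h(i)$. Adjunction gives the last claim.
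\end{proof}

The columns of $u$ trivialize every $L_\lambda$ on the cell. In this way we regard each $R_\lambda$ as a subspace of $K[x]$, compatibly with multiplication. For instance $P_I=\Delta_{I,[k]}(u)$, where $k=|I|$.

\medskip
\noindent{\bf 2.2. Initial terms.}
Let $\succ$ be the lexicographic order on monomials in which $x_{ji}\succ x_{j'i'}$ if $i<i'$, or if $i=i'$ and $j<j'$. For a nonzero polynomial $f=\sum f_\alpha x^\alpha$ put $|f|=\max|f_\alpha|$. The \emph{initial exponent} $\nu(f)\in\NN^E$ is the exponent of the $\succ$-largest monomial with $|f_\alpha|=|f|$. By Gauss's lemma we have $|fg|=|f||g|$ and $\nu(fg)=\nu(f)+\nu(g)$, so both maps extend to $K(x)^*$. Note that
\begin{equation}\label{eq:near1}
|f-1|<1\quad\Longrightarrow\quad\nu(f)=0\qquad(f\in K(x)).
\end{equation}
For a vector or matrix $M$ over $K(x)$, let $|M|$ be the largest absolute value of an entry. Then $|MM'|\le|M||M'|$, and \eqref{eq:u} gives $|u|=1$.

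\begin{lemma}\label{lem:count}
If $W\subset K[x]$ is a finite-dimensional subspace, then $\nu(W\setminus0)$ has exactly $\dim W$ elements. This set does not change under an extension of the valued field $K$.
\end{lemma}

\begin{proof}
The elements of $W$ with $|f|\le1$ form a lattice over the valuation ring of $K$. Its reduction modulo $\tau$ is a subspace of $\kk[x]$ of dimension $\dim W$. So $W$ has $\dim W$ elements with distinct initial exponents. Take a nontrivial linear combination of them over any valued extension of $K$. Among the summands of largest absolute value, the one with the largest initial exponent has an initial term that cannot cancel. The combination is therefore nonzero and has that initial exponent.
\end{proof}

\noindent{\bf 2.3. Path matching fields.}
A coherent matching field assigns to each Pl\"ucker form its initial monomial. We compute these monomials for $\nu$, beginning with the minors of $x$.

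\begin{lemma}\label{lem:minors}
The minor $\Delta_{J,I}(x)$ is nonzero if and only if $i_r\le j_r\le h(i_r)$ for all $r$. In that case it has absolute value $1$ and initial monomial $\prod_r x_{j_ri_r}$.
\end{lemma}

\begin{proof}
If $j_r<i_r$, then the first $r$ rows and the last $k-r+1$ columns of the submatrix form a zero block. If $j_r>h(i_r)$, then the last $k-r+1$ rows and the first $r$ columns do. In both cases the minor vanishes. Otherwise the top left entry is either the largest variable in the submatrix, or it is $1$ and the rest of its row is zero. The claim follows by induction on $k$.
\end{proof}

\begin{definition}
Fix a $k$-subset $I$. For $J\le I$, let $J^+$ be the largest $k$-subset with $J^+\le I$ and $j^+_r\le h(j_r)$ for all $r$. Put $I^0=[k]$ and $I^{m+1}=(I^m)^+$. The \emph{path matching field} of $h$ assigns to $I$ the $k$ paths $r=i_r^0\le i_r^1\le\dots\le i_r$ and the monomial
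\[
\mathbf x_I=\prod_{m\ge0}\ \prod_{r=1}^k x_{i_r^{m+1},\,i_r^m}.
\]
The monomial of a tableau is the product of the monomials of its columns.
\end{definition}

The set $J^+$ exists because $J$ satisfies both conditions and they are preserved by entrywise maxima. It depends monotonically on $J$. If $J\ne I$, then the last entry of $J$ that differs from that of $I$ can be raised by one. So the sets $I^m$ increase strictly until they reach $I$.

\begin{proposition}\label{prop:matching}
The initial monomial of $P_I$ is $\mathbf x_I$.
\end{proposition}

\begin{proof}
Write $s_J=\prod_{j\in J}s_j$. For $J<I$ we have $|s_J|<|s_I|$, and the Cauchy-Binet formula applied to $Su=uSx$ gives
\[
(s_I-s_J)\,\Delta_{I,J}(u)=\sum_{J<J'\le I}s_{J'}\,\Delta_{I,J'}(u)\,\Delta_{J',J}(x).
\]
By iteration, $P_I$ is the sum over all chains $[k]=J^0<\dots<J^t=I$ of
\[
\prod_{m=0}^{t-1}\frac{s_{J^{m+1}}}{s_I-s_{J^m}}\,\Delta_{J^{m+1},J^m}(x).
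\]
Put $J^m=I$ for $m>t$. If this product is nonzero, then Lemma~\ref{lem:minors} shows that its absolute value is $\prod_{m\ge1}|s_{J^m}/s_I|$ and that $J^{m+1}\le(J^m)^+$. Hence $J^m\le I^m$ for all $m$. So the chain $(I^m)$ gives the unique summand of largest absolute value, and its initial monomial is $\mathbf x_I$.
\end{proof}

\begin{example}
If $h=(n,\dots,n)$, then $\mathbf x_I=\prod_rx_{i_rr}$. This is the diagonal matching field, and the semi-standard tableaux of a given shape have distinct monomials. If $h(i)=i+1$ for all $i<n$, then the exponent of $x_{i+1,i}$ counts the entries larger than $i$ in the first $i$ rows. For a given shape, this information is equivalent to the content of the tableau.
\end{example}

\begin{example}\label{ex:extra}
Let $h=(2,4,4,4)$. The tableaux with increasing columns of lengths $3$ and $2$ and with entries $1,2,3,4,4$ are
\[
\begin{tabular}{|c|c|}\hline 2&1\\ \hline 3&4\\ \hline 4\\ \cline{1-1}\end{tabular}\,,\qquad
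\begin{tabular}{|c|c|}\hline 1&2\\ \hline 3&4\\ \hline 4\\ \cline{1-1}\end{tabular}\,,\qquad
\begin{tabular}{|c|c|}\hline 1&3\\ \hline 2&4\\ \hline 4\\ \cline{1-1}\end{tabular}\,.
\]
All three have the monomial $x_{21}x_{32}x_{42}x_{43}$. However, \eqref{eq:u} shows that $x_{43}$ divides $P_{124}P_{34}$ and does not divide $P_{234}P_{14}$. So the three products span a space of dimension at least two. By Lemma~\ref{lem:count} this space has a second initial monomial. That monomial has the same weight under the diagonal torus, so it belongs to no tableau of this shape.
\end{example}

\noindent{\bf 2.4. Diagonal blocks.}
A \emph{block} is a nonempty subset of $E$ of the form
\[
B=\{(i+d,i):\ a\le i\le b\},\qquad\text{where}\quad h(a-1)\le a-1+d\quad\text{and}\quad h(b)\le b+d.
\]
These inequalities ensure that $S$ induces a map of vector bundles of equal rank,
\[
S_B\colon V_b/V_{a-1}\longrightarrow V_{b+d}/V_{a-1+d}.
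\]
Its determinant $\Delta_B$ lies in $R_{\kappa_B}$, where $\kappa_B=\sum_{(j,i)\in B}(\varepsilon_i-\varepsilon_j)$. On the cell, $S_B$ is the square submatrix of $Sx$ with main diagonal $B$. By Lemma~\ref{lem:minors}, $\nu(\Delta_B)$ is the indicator vector $\one_B$ of $B$. The same lemma and Cramer's rule give
\begin{equation}\label{eq:inverse}
|S_B^{-1}|\le|s_{a+d}|^{-1}.
\end{equation}

\begin{lemma}\label{lem:partition}
The set $E$ has a partition into blocks, and every block belongs to such a partition.
\end{lemma}

\begin{proof}
Consider a maximal run $\{(i+d,i):a\le i\le b\}$ of consecutive elements of $E$ on a diagonal. Maximality gives $h(a-1)<a-1+d$. It also gives $b+d=n$ or $h(b)\le h(b+1)\le b+d$. So the maximal runs are blocks, and they partition $E$. An arbitrary block $B$ lies in a maximal run. The two inequalities for $B$ show that the parts of this run before and after $B$ are blocks or empty.
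\end{proof}

\begin{example}
For $h=(3,3,5,5,5)$ we have
\[
x=\begin{bmatrix}
1&0&0&0&0\\ x_{21}&1&0&0&0\\ x_{31}&x_{32}&1&0&0\\ 0&0&x_{43}&1&0\\ 0&0&x_{53}&x_{54}&1
\end{bmatrix}.
\]
There are three maximal runs. Up to scalars, their determinants are $x_{31}$, $x_{53}$ and the lower left $4\times4$ minor. The product of the three is an anticanonical section, and its initial monomial is the product of all six variables.
\end{example}

\section{Matching field monoids}\label{sec:monoids}

We now collect the initial terms of all sections in a monoid. The aim of this section is to show that inverting the product of all the variables, taken in the anticanonical degree, turns this monoid into a group.

\begin{definition}
For a nonzero rational section $f$ of $L_\lambda$, put $\gamma(f)=(\lambda,\nu(f))$. The \emph{matching field monoid} is
\[
\Gamma=\{\gamma(f):\ \lambda\in\ZZ^n,\ 0\ne f\in R_\lambda\}\subset\ZZ^n\times\NN^E.
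\]
Let $\xi=(\kappa,\one_E)$ and $\Gamma'=\Gamma+\ZZ\xi$. A nonzero $f\in R_\lambda$ is \emph{admissible} if $-\gamma(f)\in\Gamma'$. We then call the open set $Y_f=\{f\ne0\}$ admissible as well.
\end{definition}

By Lemma~\ref{lem:partition} we have $\xi\in\Gamma$, and every $\Delta_B$ is admissible. Finite intersections of admissible open sets are admissible.

\begin{lemma}\label{lem:admissible}
Let $U$ be an admissible open set.
\begin{enumerate}
\item[\rm(i)] If $g$ is a nonzero section of $L_\lambda$ over $U$, then $\gamma(g)\in\Gamma'$.
\item[\rm(ii)] If $g$ is a regular function on $U$ with $|g-1|<1$, then $U\cap\{g\ne0\}$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=Y_f$ with $f$ admissible. For large $r$ the section $gf^r$ extends to $Y$, so $\gamma(g)=\gamma(gf^r)-r\gamma(f)\in\Gamma'$. In case (ii) we have $\gamma(g)=0$ by \eqref{eq:near1}. Then $gf^{r+1}$ is admissible, and it is nonzero exactly on $U\cap\{g\ne0\}$.
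\end{proof}

The main step is to split the tautological flag over an admissible open set. A \emph{retraction} $V_m\to V_l$, for $l\le m$, is a bundle map that is the identity on $V_l$. At the generic point of $Y$ we write bundle maps as matrices over $K(x)$, using the columns of $u$ as a basis. Let $\pi^\circ$ denote the coordinate retraction in this basis. We call a retraction $\pi$ \emph{close} if $|\pi-\pi^\circ|<1$.

\begin{lemma}\label{lem:split}
There is an admissible open set over which close retractions $\pi_j\colon V_j\to V_{j-1}$ exist for all $j\in[n]$.
\end{lemma}

\begin{proof}
Take $\pi_1=0$. Let $j\ge2$, and suppose that $\pi_1,\dots,\pi_{j-1}$ have been constructed over an admissible open set $U$.

\smallskip
\textbf{Step 1: a block.} Let $a$ be minimal with $h(a)\ge j$. Then $a\le j-1$, and we put $d=j-a$. Let $b\ge a$ be minimal with $h(b)\le b+d$. It exists because $n-d$ has this property. For $a\le i<b$ we have $h(i)>i+d$. Together with $h(a)\ge a+d$ and the monotonicity of $h$, this gives $h(b)\ge b+d$. Also $h(a-1)\le j-1$. So $B=\{(i+d,i):a\le i\le b\}$ is a block. After replacing $U$ by $U\cap Y_{\Delta_B}$, the map
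\[
S_B\colon V_b/V_{a-1}\longrightarrow V_{b+d}/V_{j-1}
\]
is an isomorphism over $U$. The composite $\sigma=\pi_a\pi_{a+1}\cdots\pi_{j-1}$ is a retraction $V_{j-1}\to V_{a-1}$ with $|\sigma|\le1$.

\smallskip
\textbf{Step 2: an affine map on retractions.} Since $S_B$ is surjective, every local section of $V_{b+d}$ can be written locally as $v_0+Sv$ with $v_0\in V_{j-1}$ and $v\in V_b$. For a locally defined retraction $\pi\colon V_{b+d}\to V_{j-1}$, set
\[
\Psi(\pi)(v_0+Sv)=v_0+S\sigma\pi(v).
\]
The right-hand side lies in $V_{j-1}$, because $SV_{a-1}\subset V_{j-1}$. If $v_0+Sv=0$, then $v\in V_{a-1}$ by the injectivity of $S_B$. In that case $\sigma\pi(v)=v$ and the right-hand side vanishes. So $\Psi(\pi)$ is a well-defined retraction.

Two retractions differ by a section of $\mathcal E=\Hom(V_{b+d}/V_{j-1},V_{j-1})$. The map $\Psi$ is affine, and its linear part is the endomorphism
\[
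N\colon\mathcal E\to\mathcal E,\qquad N(\phi)=S\,\sigma\,\phi\,\iota\,S_B^{-1},
\]
where $\iota\colon V_b/V_{a-1}\to V_{b+d}/V_{j-1}$ is induced by the inclusion. Thus $g=\det(1-N)$ is a regular function on $U$. Wherever $g\neq0$, the map $\Psi$ has locally a unique fixed point. These fixed points glue to a retraction $\pi$ over $U\cap\{g\ne0\}$.

\smallskip
\textbf{Step 3: estimates.} The first $j-1$ rows of $Sx$ have absolute value at most $|s_{j-1}|$. In particular $|S\sigma|\le|s_{j-1}|$. By \eqref{eq:inverse} we get
\[
|N|\le|s_{j-1}/s_j|<1 .
\]
Hence $|g-1|<1$, and $U\cap\{g\ne0\}$ is admissible by Lemma~\ref{lem:admissible}(ii).

Let $e_l$ be a basis vector with $j\le l\le b+d$. Write $e_l=v_0+Sv$, with $v_0\in V_{j-1}$ and $v$ in the span of $e_a,\dots,e_b$. Then $|v|\le|s_j|^{-1}$ by \eqref{eq:inverse}, and $v_0=-\pi^\circ(Sv)$. Both $v_0$ and $S\sigma\pi^\circ(v)$ therefore have absolute value at most $|s_{j-1}/s_j|$. This shows that $|\Psi(\pi^\circ)-\pi^\circ|<1$. Since
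\[
\pi-\pi^\circ=(1-N)^{-1}\bigl(\Psi(\pi^\circ)-\pi^\circ\bigr)\qquad\text{and}\qquad|(1-N)^{-1}|=1,
\]
the retraction $\pi$ is close. We let $\pi_j$ be its restriction to $V_j$.
\end{proof}

\begin{theorem}\label{thm:interior}
We have $\Gamma+\ZZ\xi=\ZZ^n\times\ZZ^E$.
\end{theorem}

\begin{proof}
Take the retractions of Lemma~\ref{lem:split}. The $j$-th coordinate in $K^n$ of $v-\pi_j(v)$ is a linear form on $V_j/V_{j-1}$. So it is a section $\theta_j$ of $L_{\varepsilon_j}$ over an admissible open set. We evaluate it on the $j$-th column of $u$. Since $u_{jj}=1$, $|u|=1$ and $\pi_j$ is close, we find $|\theta_j-1|<1$. By \eqref{eq:near1} and Lemma~\ref{lem:admissible}(i), we get $(\varepsilon_j,0)\in\Gamma'$ for every $j$. The bundle $L_{-\omega_n}$ is trivial, so $(-\omega_n,0)\in\Gamma$. Hence $\ZZ^n\times0\subset\Gamma'$.

Let $(j,i)\in E$ and $I=[i-1]\cup\{j\}$. By Proposition~\ref{prop:matching}, the initial monomial of $P_I$ is $x_{ji}$. So $\ZZ^n\times\NN^E\subset\Gamma'$. Subtracting multiples of $\xi$ gives the whole lattice.
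\end{proof}

\section{Matching field algebras}\label{sec:algebras}

In this section we prove that $\Gamma$ is the set of lattice points of a rational polyhedral cone, and we derive the toric degenerations. We use SAGBI bases over a valued field, as in \cite{SX}.

\begin{definition}
The \emph{matching field algebra} of $h$ is the monoid algebra $\kk[\Gamma]$, that is, the initial algebra of $R$. A set of nonzero homogeneous elements $f$ of $R$ is a \emph{SAGBI basis} if their values $\gamma(f)$ generate $\Gamma$.
\end{definition}

\noindent{\bf Notation.} For $\gamma\in\ZZ^n\times\ZZ^E$ let
\[
\delta(\gamma)=\min\{m\in\ZZ:\ \gamma+m\xi\in\Gamma\}.
\]
The set on the right is nonempty by Theorem~\ref{thm:interior}. It is bounded below because initial exponents of polynomials are nonnegative. The function $\delta$ is subadditive, and $\delta(0)=0$. Since $\xi\in\Gamma$, we have $\gamma+m\xi\in\Gamma$ exactly when $m\ge\delta(\gamma)$. In particular,
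\begin{equation}\label{eq:sublevel}
\Gamma=\{\gamma:\ \delta(\gamma)\le0\}.
\end{equation}

\noindent{\bf 4.1. Initial algebras in positive characteristic.}
Let $\kk$ be finite of characteristic $p$. By Lemma~\ref{lem:count} we may replace $K$ by its algebraic closure, with an extension of the absolute value, without changing $\Gamma$.

We recall the trace of Frobenius \cite[\S1.3]{BK}. On a smooth variety with canonical bundle $\Omega$, it is a map of sheaves of modules $\Tr\colon F_*\Omega\to\Omega$. In local coordinates it sends $c\,x^{p\alpha+(p-1)\one}dx$ to $c^{1/p}x^\alpha dx$, and it sends all other monomial forms to zero. On $Y$ we identify $\Omega$ with $L_{-\kappa}$. Since the units of $K[x]$ are constant, we may do this so that $dx$ corresponds to $1$. Tensoring with $L_{\lambda+\kappa}$ gives maps
\begin{equation}\label{eq:trace}
\Tr\colon R_{p\lambda+(p-1)\kappa}\longrightarrow R_\lambda,\qquad
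\sum_\beta f_\beta x^\beta\longmapsto\sum_\alpha\bigl(f_{p\alpha+(p-1)\one_E}\bigr)^{1/p}x^\alpha .
\end{equation}

\begin{lemma}\label{lem:charp}
If $\kk$ is finite, then $\delta(m\gamma)=m\delta(\gamma)$ for all $\gamma$ and all $m\in\NN$.
\end{lemma}

\begin{proof}
The map \eqref{eq:trace} preserves the order of the terms that it does not kill. So if $\nu(f)=p\alpha+(p-1)\one_E$, then $\Tr(f)\ne0$ and $\nu(\Tr f)=\alpha$. In other words,
\[
p\gamma+(p-1)\xi\in\Gamma\quad\Longrightarrow\quad\gamma\in\Gamma .
\]
Let $l=\lfloor\delta(p\gamma)/p\rfloor$. Then $pl+p-1\ge\delta(p\gamma)$, so $p(\gamma+l\xi)+(p-1)\xi\in\Gamma$, and hence $\gamma+l\xi\in\Gamma$. Thus $p\delta(\gamma)\le\delta(p\gamma)$, and subadditivity gives equality. For general $m$, choose a power $q\ge m$ of $p$. Then
\[
q\delta(\gamma)=\delta(q\gamma)\le\delta(m\gamma)+(q-m)\delta(\gamma)\le q\delta(\gamma),
\]
which proves the claim.
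\end{proof}

\noindent{\bf 4.2. Initial algebras in characteristic zero.}
From here on $\kk=\CC$. Let $A=\ZZ[c_1^{\pm1},\dots,c_n^{\pm1}]\subset\CC$, and let $K_0$ be the fraction field of $A[\tau]$. By Lemma~\ref{lem:count}, the monoid $\Gamma$ can be computed over $K_0$. Each maximal ideal $\pp$ of $A$ has a finite residue field. We write $\Gamma_\pp$ and $\delta_\pp$ for the monoid and the function obtained from $A/\pp$ and the residues of the $c_i$. A statement holds for \emph{general} $\pp$ if it holds whenever $\pp$ avoids some fixed nonzero element of $A$. Such ideals exist because $A$ is a finitely generated domain.

\begin{lemma}\label{lem:special}
Fix $\lambda\in\ZZ^n$. For general $\pp$, the monoids $\Gamma$ and $\Gamma_\pp$ have the same elements of degree $\lambda$.
\end{lemma}

\begin{proof}
The variety $Y$ and the bundle $L_\lambda$ are defined over $A[\tau,1/z]$ for some nonzero $z\in A[\tau]$. By generic freeness and base change for cohomology, we may choose $z$ so that the module of sections is free and commutes with base change. Take a basis of the sections over $K_0$ with distinct initial exponents. After enlarging $z$, it is a basis of this free module.

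Write each nonzero coefficient of each basis element as a quotient of elements of $A[\tau]$. Suppose that $\pp$ contains no nonzero coefficient of these numerators and denominators, or of $z$. Then the basis specializes to a basis over $(A/\pp)(\tau)$, and every coefficient keeps its order in $\tau$. So the initial exponents are unchanged, and Lemma~\ref{lem:count} applies.
\end{proof}

\begin{lemma}\label{lem:char0}
We have $\delta(m\gamma)=m\delta(\gamma)$ for all $\gamma$ and all $m\in\NN$.
\end{lemma}

\begin{proof}
The equality $\delta(\gamma)=l$ says that $\gamma+l\xi\in\Gamma$ and $\gamma+(l-1)\xi\notin\Gamma$, so it involves only two degrees. By Lemma~\ref{lem:special}, a general $\pp$ satisfies both $\delta_\pp(\gamma)=\delta(\gamma)$ and $\delta_\pp(m\gamma)=\delta(m\gamma)$. Now apply Lemma~\ref{lem:charp}.
\end{proof}

For norms, the next lemma is due to Thurston \cite{Thu}, see also de la Salle \cite{dlS}. We include a proof because $\delta$ is neither symmetric nor nonnegative.

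\begin{lemma}\label{lem:thurston}
Let $\eta\colon\ZZ^r\to\ZZ$ be subadditive, with $\eta(mv)=m\eta(v)$ for all $v$ and all $m\in\NN$. Then $\eta$ is the maximum of finitely many integral linear forms.
\end{lemma}

\begin{proof}
Fix $v,w\in\ZZ^r$. The integers $\eta(w+mv)-m\eta(v)$ decrease weakly with $m\in\NN$, and they are at least $-\eta(-w)$. Let $\eta_v(w)$ be their eventual value. The function $\eta_v$ again satisfies the hypotheses, and
\[
\eta_v\le\eta,\qquad\eta_v(w+v)=\eta_v(w)+\eta(v).
\]
Moreover, if $\eta(w+v')=\eta(w)+c$ for all $w$, then the same identity holds for $\eta_v$. Apply this operation first for $v$, and then for each vector of a basis of $\ZZ^r$. The result is an integral linear form $\psi\le\eta$ with $\psi(v)=\eta(v)$. So $\eta$ is the maximum of the integral linear forms below it. There are finitely many of these, since $-\eta(-w)\le\psi(w)\le\eta(w)$ for each basis vector $w$.
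\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $h$, the section ring $R$ has a finite SAGBI basis and the matching field algebra $\CC[\Gamma]$ is normal. More precisely, there is a rational polyhedral cone $\mathcal C\subset\mathbb R^n\times\mathbb R^E$ whose set of lattice points is $\Gamma$. For every $\lambda\in\ZZ^n$, the slice
\[
\mathcal P_\lambda=\{\alpha\in\mathbb R^E:(\lambda,\alpha)\in\mathcal C\}
\]
is a rational polytope, possibly empty, with exactly $\dim H^0(Y,L_\lambda)$ lattice points.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:char0} and~\ref{lem:thurston}, $\delta$ is the maximum of integral linear forms $\psi_1,\dots,\psi_m$. Let $\mathcal C$ be the cone on which all $\psi_i\le0$. By \eqref{eq:sublevel}, its set of lattice points is $\Gamma$. So $\Gamma$ is saturated, and it is finitely generated by Gordan's lemma. The count of lattice points is Lemma~\ref{lem:count}. Since $R_0=K$, the rational cone $\mathcal P_0$ is a point. Hence every $\mathcal P_\lambda$ is bounded.
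\end{proof}

\begin{corollary}\label{cor:degeneration}
Let $S_1$ be a complex $n\times n$ matrix with distinct eigenvalues, and let $\lambda_1>\dots>\lambda_n$ be integers. There is a flat projective family over a Zariski open subset of $\mathbb A^1$ containing $0$ and $1$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Every nonzero fibre is a regular semisimple Hessenberg variety for $h$, and the fibre over $1$ is $\Hess(S_1,h)$.
\item[\rm(ii)] The fibre over $0$ is the normal toric variety of $\mathcal P_\lambda$.
\item[\rm(iii)] For some $m>0$, a relatively ample line bundle restricts to $L_{m\lambda}$ on the nonzero fibres and to the line bundle of $m\mathcal P_\lambda$ on the fibre over $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Conjugating $S_1$ or adding a scalar to it does not change its Hessenberg variety up to isomorphism. So we may take $S_1=\operatorname{diag}(c_1,\dots,c_n)$ with all $c_i\ne0$, and apply Theorem~\ref{thm:main} with these $c_i$.

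Let $f_1,\dots,f_r$ be a SAGBI basis, scaled so that the initial terms have coefficient $1$. Choose $w\in\ZZ^E$ with $w\cdot\alpha>w\cdot\beta$ whenever $x^\alpha\prec x^\beta$ are monomials of the same $f_i$. For a large integer $M$, substitute
\[
\tau=t^M,\qquad x_e=t^{w_e}y_e\quad(e\in E),
\]
and let $O=\CC[t]_{(t)}$. Then each $t^{-w\cdot\nu(f_i)}f_i$ lies in $O[y]$ and is congruent to $y^{\nu(f_i)}$ modulo $t$.

For $\mu\in\ZZ^n$ put $\mathcal R_\mu=(R_\mu\otimes_K\CC(t))\cap O[y]$. This is a free $O$-module of rank $\dim R_\mu$, and $\mathcal R_\mu/t\mathcal R_\mu$ embeds in $\CC[y]$. Taking products of the $f_i$, we see that the image contains $y^\alpha$ whenever $(\mu,\alpha)\in\Gamma$. By Lemma~\ref{lem:count}, these monomials span the image. So $\mathcal R=\bigoplus_{m\ge0}\mathcal R_{m\lambda}$ is flat over $O$, and $\mathcal R/t\mathcal R$ is the monoid algebra of the cone over $\mathcal P_\lambda$. That algebra is finitely generated. Hence so is $\mathcal R$, by Nakayama's lemma in each degree.

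Thus $\Proj\mathcal R$ is flat and projective over $O$, with the special fibre described in (ii). Since $L_\lambda$ is ample, its generic fibre is $Y\times_K\CC(t)$. Choose $m$ so that $\mathcal O(m)$ is a very ample line bundle. The polarized family extends over a neighbourhood of $0$ in $\mathbb A^1$. After shrinking this neighbourhood, it agrees away from $0$ with the smooth family
\[
\Hess\bigl(\operatorname{diag}(c_1t^{-M},c_2t^{-2M},\dots,c_nt^{-nM}),\,h\bigr),
\]
polarized by $L_{m\lambda}$. The latter family is defined for all $t\ne0$ at which the eigenvalues are distinct, including $t=1$. Gluing the two families completes the proof.
\end{proof}

Recall that a smooth projective variety $X$ is \emph{log Fano} if it has an effective $\mathbb Q$-divisor $D$ such that $(X,D)$ is klt and $-(K_X+D)$ is ample. Over $\CC$, such a variety is a Mori dream space \cite[Corollary~1.3.2]{BCHM}.

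\begin{corollary}\label{cor:fano}
For every $h$ and a general complex matrix $S_1$, the variety $\Hess(S_1,h)$ is log Fano. In particular, it is a Mori dream space.
\end{corollary}

\begin{proof}
Take the $c_i$ algebraically independent over $\mathbb Q$, and work over $K_0$. The $s_i$ are then algebraically independent. By spreading out, it is enough to prove that $Y$ is log Fano.

By Theorem~\ref{thm:interior}, there are $m>0$ and a section $f$ with $\gamma(f)=m\xi-(\rho,0)$. Let $\beta$ be a rational number with $0<\beta<1/m$, and put $D=\beta\dv(f)$. The class of $-(K_Y+D)$ is $(1-\beta m)\kappa+\beta\rho$, which is ample if $\beta$ is close to $1/m$. For general $\pp$, a log resolution of $(Y,D)$ specializes to a log resolution over $(A/\pp)(\tau)$ with the same discrepancies, and $\gamma(f)$ is unchanged. So we may check that $(Y,D)$ is klt in the setting of \S4.1.

We use the following consequence of \cite[Theorem~3.3]{HW}. The pair is klt if, for every effective divisor $C$, the map
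\[
\mathcal O_Y\to F^e_*\mathcal O_Y(\lceil(q-1)D\rceil+C)
\]
splits for some $q=p^e$. Given $C$, choose a nonzero homogeneous $g\in R$ with $\dv(g)\ge C$, and put $r=\lceil\beta(q-1)\rceil$. Since $q-1-rm$ tends to infinity with $q$, Theorem~\ref{thm:interior} shows that
\[
(q-1)\xi-r\gamma(f)-\gamma(g)=(q-1-rm)\xi+r(\rho,0)-\gamma(g)
\]
equals $\gamma(g')$ for some global section $g'$ once $q$ is large. Then $G=f^rgg'$ has $\gamma(G)=(q-1)\xi$. By \eqref{eq:trace}, $\Tr^e(G)$ is a nonzero constant. Hence $\phi\mapsto\Tr^e(G\phi)/\Tr^e(G)$ is the required splitting.
\end{proof}

\begin{remark}
Let $\lambda$ be a partition. By Proposition~\ref{prop:matching}, the polytope $\mathcal P_\lambda$ contains the exponents of all tableaux of shape $\lambda$. For $h=(n,\dots,n)$, the semi-standard tableaux account for all its lattice points, and we recover the Gelfand-Cetlin polytope. For arbitrary $h$ and strictly decreasing $\lambda$, Corollary~\ref{cor:degeneration} shows that the volume computed in \cite{HHMP} is that of the single convex polytope $\mathcal P_\lambda$.
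\end{remark}

\begin{remark}
Our proof does not list the facets of $\mathcal C$ or the elements of a SAGBI basis. Example~\ref{ex:extra} shows that the Pl\"ucker forms do not always suffice, even in dominant degrees. It would be interesting to know for which $h$ they do.
\end{remark}

\begin{thebibliography}{GHKK}
\bibitem[ADGH]{ADGH} H.~Abe, L.~DeDieu, F.~Galetto and M.~Harada. Geometry of Hessenberg varieties with applications to Newton-Okounkov bodies. \emph{Selecta Math.} 24 (2018).
\bibitem[AFZ]{AFZ} H.~Abe, N.~Fujita and H.~Zeng. Fano and weak Fano Hessenberg varieties. \emph{Michigan Math. J.} 73 (2023).
\bibitem[And]{And} D.~Anderson. Okounkov bodies and toric degenerations. \emph{Math. Ann.} 356 (2013).
\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23 (2010).
\bibitem[BK]{BK} M.~Brion and S.~Kumar. \emph{Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.
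\bibitem[BHL]{BHL} P.~Brosnan, J.~Hong and D.~Lee. Geometry of regular semisimple Lusztig varieties. Preprint, 2025.
\bibitem[Cal]{Cal} P.~Caldero. Toric degenerations of Schubert varieties. \emph{Transform. Groups} 7 (2002).
\bibitem[CM]{CM} O.~Clarke and F.~Mohammadi. Toric degenerations of flag varieties from matching field tableaux. arXiv:1904.07832.
\bibitem[dlS]{dlS} M.~de la Salle. On norms taking integer values on the integer lattice. \emph{C. R. Math. Acad. Sci. Paris} 354 (2016).
\bibitem[DPS]{DPS} F.~De Mari, C.~Procesi and M.~Shayman. Hessenberg varieties. \emph{Trans. Amer. Math. Soc.} 332 (1992).
\bibitem[GL]{GL} N.~Gonciulea and V.~Lakshmibai. Degenerations of flag and Schubert varieties to toric varieties. \emph{Transform. Groups} 1 (1996).
\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich. Canonical bases for cluster algebras. \emph{J. Amer. Math. Soc.} 31 (2018).
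\bibitem[HW]{HW} N.~Hara and K.-i.~Watanabe. F-regular and F-pure rings vs.\ log terminal and log canonical singularities. \emph{J. Algebraic Geom.} 11 (2002).
\bibitem[HHMP]{HHMP} M.~Harada, T.~Horiguchi, M.~Masuda and S.~Park. The volume polynomial of regular semisimple Hessenberg varieties and the Gelfand-Zetlin polytope. \emph{Proc. Steklov Inst. Math.} 305 (2019).
\bibitem[Knu]{Knu} A.~Knutson. Frobenius splitting, point-counting, and degeneration. arXiv:0911.4941.
\bibitem[KSS]{KSS} A.~Knutson, M.~Sanchez and M.~Sherman-Bennett. Permutahedra, Lusztig varieties, degenerations, and subdivisions. Preprint, 2025.
\bibitem[KM]{KM} M.~Kogan and E.~Miller. Toric degeneration of Schubert varieties and Gelfand-Tsetlin polytopes. \emph{Adv. Math.} 193 (2005).
\bibitem[SX]{SX} B.~Sturmfels and Z.~Xu. Sagbi bases of Cox-Nagata rings. \emph{J. Eur. Math. Soc.} 12 (2010).
\bibitem[SZ]{SZ} B.~Sturmfels and A.~Zelevinsky. Maximal minors and their leading terms. \emph{Adv. Math.} 98 (1993).
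\bibitem[Thu]{Thu} W.~Thurston. A norm for the homology of 3-manifolds. \emph{Mem. Amer. Math. Soc.} 59 (1986), no.~339.
\end{thebibliography}

\end{document}
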